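\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The Schottky problem for discrete Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which matrices are period matrices of discrete Riemann surfaces, answering two questions of G\"unther. In every genus $g$, the discrete period matrices of polyhedral surfaces fill the Siegel upper half space $\HH_g$, even if all quadrilaterals must be almost unit squares, and the complete discrete period matrices fill $\HH_{2g}$. For quadrilaterals with orthogonal diagonals, we find that the complete matrix is constrained by arithmetic inequalities: with respect to the Dirichlet energy, the intersection form is a shortest vector in its class modulo two. In genus two, we prove that this condition is also sufficient. In every genus, the orthodiagonal locus contains the classical Schottky locus in its interior, so that each compact Riemann surface has a finite discrete model with exactly the same periods.
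\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}\label{sec:intro}

The linear theory of discrete holomorphic functions began on the square lattice and was carried over to rhombic lattices by Duffin \cite{Du68}. Mercat \cite{Me01,Me07} transferred it to closed surfaces and introduced discrete period matrices, and Bobenko and G\"unther \cite{BG17} developed the theory for general quadrilaterals. A discrete Riemann surface of genus $g$ has a \emph{discrete period matrix} $\Pi$ in the Siegel upper half space $\HH_g$. It also has a \emph{complete discrete period matrix} $\tilde\Pi\in\HH_{2g}$, which distinguishes black from white periods.

Most of what is known about these matrices concerns fine meshes. Bobenko and Skopenkov \cite{BSk16} proved convergence to the classical period matrix for triangulations of a polyhedral surface, Bobenko and B\"ucking \cite{BB21} treated ramified coverings of the sphere, and G\"unther \cite{G23} proved convergence for general quadrangulations with bounded angles. For $g\ge4$, the limits lie in a subset of $\HH_g$ of positive codimension, whose description is the classical Schottky problem. At the end of \cite{G23}, G\"unther asks for a characterization of the \emph{discrete Schottky locus}, the set of all discrete period matrices, and for its relation to the classical locus. Since some discrete Riemann surfaces are not polyhedral, he also asks whether polyhedral surfaces give a smaller locus. These questions matter whenever a discrete period matrix is used to reconstruct an algebraic curve, as in \cite{CFM23}.

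A discrete Riemann surface is an electrical network on a closed surface. Its conductances are complex in general, and positive when the quadrilaterals have orthogonal diagonals. For positive networks in a disk, the possible response matrices were characterized by Colin de Verdi\`ere \cite{CdV94} and by Curtis, Ingerman, and Morrow \cite{CIM98}. Kenyon \cite{Ke12} asked for extensions of the planar theory to surfaces. Lam, Lo, and Yuen \cite{LLY25} explained that the period matrix takes over the role of the response matrix, and they expressed its minors as sums over subgraphs; see also \cite{PSS26}. For complex conductances without a planarity condition, the response matrices were determined by Prasolov and Skopenkov \cite{PS11} for three terminals and by Rote \cite{Ro19} in general. Milton and Seppecher \cite{MS08} showed that crossings can be removed if purely imaginary conductances are allowed. We know of no earlier characterization on a closed surface of genus at least two.

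We first answer G\"unther's questions. The discrete Schottky locus is all of $\HH_g$, the complete locus is all of $\HH_{2g}$, and polyhedral surfaces suffice for both (Theorems~\ref{th:complete} and~\ref{th:squares}). For the complete matrix, we combine the idea of Milton and Seppecher with a polyhedral realization of arbitrary networks. For $\Pi$, a recurrence argument in $\Sp(2g,\R)/\Sp(2g,\Z)$ gives much more: every matrix is attained by a surface glued from almost unit squares, and almost every matrix by a rhombic surface.

This leaves the complete period matrices of orthodiagonal surfaces, where there are real constraints. Such a matrix is equivalent to the Dirichlet energy $E$, a positive definite quadratic form on the first cohomology. We prove that the intersection form $\iota$ satisfies
\[\|\iota\|_E\le\|\iota-2\xi\|_E\qquad\text{for all }\xi\in\textstyle\bigwedge^2H^1(\Sigma,\Z),\]
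and so do its divided powers (Theorem~\ref{th:inequalities}). For $g\ge2$, the orthodiagonal locus therefore has finite volume in a moduli space of infinite volume. It nevertheless contains a full neighborhood of every Jacobian (Theorem~\ref{th:jacobians}).

Our main result, Theorem~\ref{th:genus2}, states that in genus two the displayed inequalities characterize the orthodiagonal locus exactly. The proof uses the isoperiodic deformations of holomorphic differentials studied by McMullen \cite{Mc14}. Its key observation is that the Delaunay triangulation whose vertices are the zeros of such a differential always attains equality in a nontrivial one of the inequalities. For $g\ge3$, we do not obtain an exact description of this last locus.

Chapter~\ref{sec:basic} translates period matrices into energy forms and realizes networks by polyhedral surfaces. Chapter~\ref{sec:locus} answers the questions of \cite{G23}. Orthodiagonal surfaces of arbitrary genus are the subject of Chapter~\ref{sec:ortho}, and those of genus two the subject of Chapter~\ref{sec:genus2}. Chapter~\ref{sec:conclusion} lists what remains open.

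\section{Discrete Riemann surfaces and their energy forms}\label{sec:basic}

In Section~\ref{sec:networks}, we restate the notions of \cite{BG17,G23} in terms of the black graph. In Section~\ref{sec:polyhedral}, we show that being polyhedral puts no restriction on the periods.

\subsection{Networks and period matrices}\label{sec:networks}

Let $\Sigma$ be a closed oriented surface of genus $g\ge1$ with a canonical homology basis $a_1,\dots,a_g$, $b_1,\dots,b_g$, and let $\alpha_j,\beta_j$ be the dual basis of $H^1(\Sigma,\Z)$. We identify a cohomology class with its vector $P=(A,B)$ of $a$- and $b$-periods. For a symmetric bilinear form $E$, we write $E[P]:=E(P,P)$.

\begin{definition}
A \emph{network} is a finite cell decomposition $\Gamma$ of $\Sigma$ with a weight $\rho_e\in\C$, $\re\rho_e>0$, on each edge. It is \emph{positive} if all weights are real, and \emph{regular} if all closed cells are embedded.
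\end{definition}

Joining the center of each face to its corners produces a bipartite quad-graph $\Lambda$ with black graph $\Gamma$ and white graph $\Gamma^*$. The weights are its discrete complex structure, so networks and discrete Riemann surfaces carry the same data. The discrete surface is \emph{polyhedral} if it is glued from embedded Euclidean quadrilaterals $b_-w_-b_+w_+$, listed counterclockwise, such that $\rho=-i(w_+-w_-)/(b_+-b_-)$ for each of them. It is then \emph{orthodiagonal} if and only if the network is positive.

Let $e^*$ be the dual edge that crosses $e$ from right to left. A \emph{discrete holomorphic differential} is a pair of closed cochains $\eta$ on $\Gamma$ and $\eta^*$ on $\Gamma^*$ with $\eta^*(e^*)=i\rho_e\eta(e)$. Their periods are the black periods $(A^B,B^B)$ and the white periods $(A^W,B^W)$. The two period matrices are defined by
\[\begin{pmatrix}B^B\\B^W\end{pmatrix}=\tilde\Pi\begin{pmatrix}A^W\\A^B\end{pmatrix},\qquad
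\Pi:=\frac12\begin{pmatrix}1_g&1_g\end{pmatrix}\tilde\Pi\begin{pmatrix}1_g\\1_g\end{pmatrix}.\]

A complex symmetric matrix with positive definite real part is invertible. Hence $\sum_e\rho_e\eta(e)^2$ has a unique critical point $\eta_P$ among the closed cochains with periods $P\in\C^{2g}$.

\begin{definition}
The \emph{energy form} of the network is $E[P]:=\sum_e\rho_e\eta_P(e)^2$. The set of energy forms of all positive networks of genus $g$ is denoted by $\cE_g$.
\end{definition}

For positive networks and real $P$, the critical value is the minimum. In general, $E(P',P)=\sum_e\rho_e\eta'(e)\eta_P(e)$ for every closed $\eta'$ with periods $P'$. Taking $\eta'=\bar\eta_P$ shows that $\re E$ is positive definite. Every symmetric form with this property can be written uniquely as
\begin{equation}\label{eq:XYZ}
E[A,B]=A^TZA+(B-XA)^TY^{-1}(B-XA),\qquad Y=Y^T,\quad Z=Z^T.
\end{equation}
The next lemma is a variant of the energy formulas in \cite{BSk16,G23}.

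\begin{lemma}\label{lem:dictionary}
The period matrices of a network with energy form \eqref{eq:XYZ} are
\[\tilde\Pi=\begin{pmatrix}iY&X\\X^T&iZ\end{pmatrix},\qquad \Pi=\frac{X+X^T}2+i\,\frac{Y+Z}2.\]
The first formula is a bijection between the symmetric forms with $\re E>0$ and $\HH_{2g}$.
\end{lemma}

\begin{proof}
A closed cochain $\eta$ is critical exactly when $i\rho\eta$ is closed on $\Gamma^*$. The discrete Riemann bilinear identity \cite[Section~3.1]{BSk16} therefore gives
\[iE\bigl((A,B),(A^B,B^B)\bigr)=A^TB^W-B^TA^W\qquad\text{for all }A,B.\]
By \eqref{eq:XYZ}, this is equivalent to $B^B=iYA^W+XA^B$ and $B^W=X^TA^W+iZA^B$. For arbitrary $X,Y,Z$ as in \eqref{eq:XYZ}, these relations imply $\bar P^T(\re E)P=\bar v^T(\im\tilde\Pi)v$, where $P=(A^B,B^B)$ and $v=(A^W,A^B)$. So $\re E>0$ if and only if $\im\tilde\Pi>0$. Finally, the upper left block of any matrix in $\HH_{2g}$ is invertible.
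\end{proof}

We call a real form \emph{symplectic} if $X=X^T$ and $Y=Z$. Such forms correspond to the points $X+iY$ of $\HH_g$. If $\Sigma$ is a Riemann surface, the Dirichlet energy $E_\Sigma$ of its real harmonic differentials is the symplectic form that corresponds to its period matrix $\Pi_\Sigma$.

To pass from approximate to exact realizations, we use the following standard fact.

\begin{lemma}\label{lem:brouwer}
Let $\Phi$ be a smooth map between Euclidean spaces that is a submersion at $x_0$. If continuous maps $\Phi_n$ converge to $\Phi$ uniformly near $x_0$, then for large $n$ the image of $\Phi_n$ contains a neighborhood of $\Phi(x_0)$.
\end{lemma}

\begin{proof}
Composing with a local section, we may assume that $\Phi$ is the identity on the ball $|x|\le2r$ and that $|\Phi_n(x)-x|\le r$. For $|y|\le r$, the map $x\mapsto x-\Phi_n(x)+y$ has a fixed point by Brouwer's theorem.
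\end{proof}

\subsection{Polyhedral realization}\label{sec:polyhedral}

We divide each face $b_-w_-b_+w_+$ of $\Lambda$ into five quadrilaterals by placing a smaller quadrilateral $b'_-w'_-b'_+w'_+$ inside it and joining each vertex $v$ to $v'$. The result $\Lambda'$ is bipartite, with $v$ and $v'$ of opposite colors, and its faces are embedded. If $\Gamma$ is regular, then $\Lambda$ has embedded faces and no multiple edges, so $\Lambda'$ is strongly regular.

\begin{proposition}\label{prop:polyhedral}
For every network, $\Lambda'$ can be realized by convex Euclidean quadrilaterals in such a way that the energy form is unchanged. For a positive network, they can be chosen to be unit rhombi. If all weights are close to $1$, they can be chosen close to the unit square.
\end{proposition}

\begin{proof}
The subdivision replaces a black edge of weight $\rho$ by a Wheatstone bridge: the paths $b_-w'_-b_+$ and $b_-w'_+b_+$, and the edge $w'_-w'_+$. If the four outer quadrilaterals have weight $\rho$, the bridge is equivalent to the original edge, whatever the inner weight is.

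We construct a convex quadrilateral $bww'b'$ of weight $\rho$ with $|bw|=1$, $|ww'|=l$, and $|bb'|=l'$. Put $\theta:=\pi/2+\arg\rho$, and choose $l,l'>1/\sin\theta$ with $1+l'=|\rho|(1+l)$. Let $b=-x$ and $w=-ye^{i\theta}$, where $(x,y)$ runs through the arc given by $x,y\ge0$ and $|b-w|=1$. Since $x,y\le1/\sin\theta$, there are unique points $w'\in\R_+$ and $b'\in e^{i\theta}\R_+$ at the required distances. The weight $-i(b'-w)/(w'-b)$ has the argument of $\rho$. By the triangle inequality, its modulus is less than $(1+l')/(1+l)$ at $y=0$ and greater at $x=0$. An intermediate position gives the quadrilateral.

Do the same for $\bar\rho$ with the same $l,l'$, and reflect the result. This gives a quadrilateral of weight $\rho$ whose base runs from white to black. Two copies of each kind fit together around a rectangle. All edges of $\Lambda$ now have length $1$, so the pieces belonging to different faces can be glued.

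If $\rho$ is real or close to $1$, we take $l=l'=1$ instead. With interior angles $\varphi$ at $b$ and $\psi$ at $w$, the weight is
\[e^{i(\varphi+\psi-\pi)/2}\,\frac{\sin(\varphi/2)}{\sin(\psi/2)}.\]
This map is a local diffeomorphism at $(\pi/2,\pi/2)$, and the rhombi $\varphi+\psi=\pi$ give all positive weights.
\end{proof}

By Lemma~\ref{lem:dictionary}, describing $\cE_g$ is thus the same as describing the complete period matrices of orthodiagonal, or of rhombic, surfaces. As in \cite{G23}, we do not require strong regularity, although all surfaces in the next chapter have it.

\section{The discrete Schottky locus}\label{sec:locus}

In Section~\ref{sec:complete}, we realize all complete period matrices on a single quad-graph. In Section~\ref{sec:squares}, we use a small open set of these realizations, together with changes of the homology basis, to control the shapes of the quadrilaterals.

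\subsection{Complete discrete period matrices}\label{sec:complete}

The following proof realizes a form by a nonplanar network, as in \cite{MS08,Ro19}, and then replaces each crossing by a version of the virtual crossing of \cite{MS08}.

\begin{lemma}\label{lem:universal}
There is a regular cell decomposition of $\Sigma$ with $O(g^2)$ edges on which every symmetric form $E$ with $\re E>0$ is the energy form of a network.
\end{lemma}

\begin{proof}
Put $n:=2g$, and represent $\Sigma$ by a polygon with boundary word $x_1\cdots x_nx_1^{-1}\cdots x_n^{-1}$. A primitive of the class $P$ that vanishes at corner $0$ has the value $p_j=P(x_1+\dots+x_j)$ at corner $j\le n$. The $p_j$ are linear coordinates on cohomology. Write $E[P]=p^T(R^2+iM)p$ with real symmetric matrices $R>0$ and $M$. There are unique numbers $c_{jk}$ such that
\begin{equation}\label{eq:completegraph}
\sum_{0\le j<k\le2n}c_{jk}(w_j-w_k)^2=z^Tz+2iz^TRp+ip^TMp\qquad\text{for }w=(0,p,z),\ z\in\C^n.
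\end{equation}
They depend continuously on $E$, and $\re c_{jk}\in\{0,1\}$. As a function of $z$, this expression has the unique critical point $z=-iRp$, with critical value $E[P]$.

Draw simple arcs $W_0,\dots,W_{2n}$ in the polygon, any two of which cross exactly once, without triple points. For $j\le n$, let $W_j$ start at corner $j$; otherwise the arcs stay in the interior. On each arc, mark consecutive points $t_1,m_1,\dots,t_{2n},m_{2n},t_{2n+1}$, beginning with its starting point, such that the $l$-th crossing lies between $t_l$ and $m_l$. We define a weighted graph as follows.
\begin{itemize}
\item Each side of the polygon is an edge of weight $0$.
\item Each segment $m_lt_{l+1}$ is an edge of weight $-i$.
\item At the crossing of $W_j$ and $W_k$, the two segments $tm$ and $t'm'$ are replaced by a wheel with hub $h$ and rim $tt'mm'$. The spokes have weight $4i$ and the rim edges weight $-i$, except that $c_{jk}$ is added to the weight of $tt'$.
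\end{itemize}
This graph is connected and embedded in the polygon, so it defines a cell decomposition of $\Sigma$.

Denote the value of a function at a vertex by the name of the vertex. A wheel then contributes
\[16i\Bigl(h-\frac{t+t'+m+m'}4\Bigr)^2+i(t-m)^2+i(t'-m')^2+c_{jk}(t-t')^2\]
to the energy. Along an arc, we have
\[i(t_l-m_l)^2-i(m_l-t_{l+1})^2=i(t_l-t_{l+1})(t_l+t_{l+1}-2m_l).\]
Once the hubs are eliminated, $m_l$ is thus a Lagrange multiplier that enforces $t_l=t_{l+1}$. These constraints are independent, and under them the energy becomes \eqref{eq:completegraph}. So there is a unique critical point, with value $E[P]$. Uniqueness implies that the critical value depends continuously on the weights nearby.

All weights have nonnegative real part. Add $\varepsilon>0$ to each of them. Then pass to the barycentric subdivision, which is regular. Give both halves of an old edge twice its weight, and give the new edges the weight $\varepsilon'>0$. Eliminating the face centers adds $\varepsilon'$ times a fixed quadratic form to the energy. We obtain a network whose energy form depends continuously on $E$ and tends to $E$, locally uniformly, as first $\varepsilon'\to0$ and then $\varepsilon\to0$. Lemma~\ref{lem:brouwer}, applied to the identity map, completes the proof.
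\end{proof}

Combining this with Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:polyhedral}, we obtain our first theorem.

\begin{theorem}\label{th:complete}
For every $g\ge1$, there is a strongly regular bipartite quad-graph of genus $g$ with $O(g^2)$ faces such that every matrix in $\HH_{2g}$ is the complete discrete period matrix of one of its polyhedral realizations.
\end{theorem}

The order $g^2$ is optimal, because each face carries one complex weight and $\dim_\C\HH_{2g}=g(2g+1)$.

\subsection{Surfaces glued from almost unit squares}\label{sec:squares}

For real symmetric $S$, $m\in\GL(g,\R)$, and $t>0$, consider the following elements of $G:=\Sp(2g,\R)$:
\[n_S(A,B):=(A,B-SA),\qquad d_m(A,B):=(m^TA,m^{-1}B),\qquad \gamma_t:=d_{t^{-1/2}1_g}.\]
We call $S$ \emph{generic} if for every nonempty open set $O\subset G$ there are arbitrarily large $t$ with $\gamma_tn_S\in O\cdot\Sp(2g,\Z)$. The next lemma is standard in homogeneous dynamics; compare \cite{Da85}.

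\begin{lemma}\label{lem:generic}
Almost every real symmetric matrix is generic.
\end{lemma}

\begin{proof}
By Moore's theorem \cite{Mo66}, $\gamma_t$ acts ergodically on the finite volume space $G/\Sp(2g,\Z)$. For almost every $x\in G$, the image of $\gamma_tx$ in this space therefore accumulates everywhere as $t\to\infty$. The factorization $x=n_{S'}^Td_mn_S$ gives coordinates $(S',m,S)$ on an open subset of $G$, and $\gamma_tx=n_{S'/t}^Td_m\gamma_tn_S$. So $x$ has the stated property exactly when $S$ is generic. Now apply Fubini's theorem.
\end{proof}

\begin{theorem}\label{th:squares}
Let $g\ge1$ and $\delta>0$. Consider the polyhedral discrete Riemann surfaces of genus $g$ whose side lengths are within $\delta$ of $1$ and whose interior angles are within $\delta$ of $\pi/2$.
\begin{enumerate}
\item Every matrix in $\HH_g$ is the discrete period matrix of such a surface.
\item The rhombic surfaces among them realize an open subset of $\HH_g$ of full measure, which contains all matrices with generic real part.
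\item The surfaces glued from unit squares realize a dense subset of $\HH_g$.
\end{enumerate}
\end{theorem}

\begin{proof}
An edge of weight $\rho$ is equivalent to $p$ parallel paths, each made of $q$ edges of weight $\rho q/p$. This replacement preserves regularity. By Proposition~\ref{prop:polyhedral}, it thus suffices to find regular networks with $|\arg\rho_e|<\delta'$, for a given $\delta'>0$, and positive ones in part 2. Part 3 follows from part 2 by approximating the weights by rational numbers.

On the cell decomposition of Lemma~\ref{lem:universal}, the map $\rho\mapsto E$ is rational with real coefficients, and its image is open. By Sard's theorem, some maximal minor of its Jacobian is not identically zero. This minor is then nonzero at some positive $\rho$. By the inverse function theorem, a real form $E_0$ has a complex neighborhood $\mathcal V$ all of whose elements are realized with $|\arg\rho_e|<\delta'$, the real ones by positive networks. Scaling the weights and changing the canonical basis, we realize in the same sense all forms $tE\circ\kappa$ with $E\in\mathcal V$, $t>0$, and $\kappa\in\Sp(2g,\Z)$.

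In the coordinates \eqref{eq:XYZ}, passing from $E$ to $tE\circ d_m\gamma_tn_S$ means
\begin{equation}\label{eq:action}
(X,Y,Z)\longmapsto\bigl(S+t^{-1}mXm^T,\ t^{-2}mYm^T,\ mZm^T\bigr).
\end{equation}
In particular, we can write $E_0=E_1\circ n_{S_1}$, where $E_1$ has real coordinates $(X_1,Y_1,Z_1)$ and $X_1$ is antisymmetric. Choose open neighborhoods $\mathcal V_1$ of $E_1$ and $O\subset G$ of $n_{S_1}$ with $\mathcal V_1\circ O\subset\mathcal V$.

Given $\Pi\in\HH_g$, choose $m$ with $mZ_1m^T=2\im\Pi$. Let $E$ have the coordinates $(X_1,Y_1,Z)$, where
\[Z:=-2i\,m^{-1}(\Pi-S)m^{-T}-t^{-2}Y_1.\]
By \eqref{eq:action} and Lemma~\ref{lem:dictionary}, the form $tE\circ d_m\gamma_tn_S$ has discrete period matrix $\Pi$. It is realized as soon as
\begin{equation}\label{eq:conditions}
E\in\mathcal V_1\qquad\text{and}\qquad d_m\gamma_tn_S\in O\cdot\Sp(2g,\Z).
\end{equation}
The first condition holds whenever $S$ is close to $\re\Pi$ and $t$ is large. By Lemma~\ref{lem:generic}, we can choose such an $S$ to be generic, and then $t$ so that the second condition holds too. This proves part 1.

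If $\re\Pi$ is generic, we take $S=\re\Pi$, and $E$ is real. With $m$ and $t$ fixed and $S=\re\Pi$, the conditions \eqref{eq:conditions} are open in $\Pi$. This proves part 2.
\end{proof}

\section{The orthodiagonal locus in arbitrary genus}\label{sec:ortho}

From now on, all networks are positive. Closures and interiors refer to the cone of positive definite real forms. We bound $\cE_g$ from the outside in Section~\ref{sec:inequalities} and from the inside in Section~\ref{sec:jacobians}.

\subsection{Discrete Schottky inequalities}\label{sec:inequalities}

A form $E$ induces the scalar product $\langle P_1\wedge\dots\wedge P_k,P'_1\wedge\dots\wedge P'_k\rangle_E:=\det E(P_i,P'_j)$ on $\bigwedge^kH^1(\Sigma,\R)$, and a dual one on $\bigwedge^kH_1(\Sigma,\R)$. The intersection form is $\iota:=\sum_j\alpha_j\wedge\beta_j$, and we put $\iota_k:=\iota^{\wedge k}/k!$. The following formula is due to Lam, Lo, and Yuen \cite[Theorem~1.2]{LLY25}; we include a proof.

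\begin{lemma}\label{lem:minors}
Let $K$ run through the connected spanning subgraphs of $\Gamma$ with first Betti number $k$. Let $T_K\in\bigwedge^kH_1(\Sigma,\Z)$ be the wedge product of a basis of $H_1(K,\Z)$. There are numbers $w_K>0$ such that
\[\langle\xi,\xi'\rangle_E=\sum_Kw_K\,\xi(T_K)\,\xi'(T_K)\qquad\text{for all }\xi,\xi'\in\textstyle\bigwedge^kH^1(\Sigma,\R).\]
\end{lemma}

\begin{proof}
Let $D$ be the incidence matrix of edges and vertices, with one vertex deleted, and let $C:=\operatorname{diag}(\rho_e)$. Let the columns of $N$ and $N'$ be closed cochains representing $P_1,\dots,P_k$ and $P'_1,\dots,P'_k$. Taking a Schur complement gives
\[\det E(P_i,P'_j)=\det\bigl((D\ N)^TC\,(D\ N')\bigr)\big/\det(D^TCD).\]
Expand the numerator by the Cauchy--Binet formula. The minor of $(D\ N)$ with row set $K$ vanishes unless $K$ is connected and spanning. In that case, subtract exact cochains so that $N$ vanishes on a spanning tree of $K$. The minor is then $(P_1\wedge\dots\wedge P_k)(T_K)$, up to a sign independent of $N$. So we may take $w_K=\prod_{e\in K}\rho_e/\det(D^TCD)$.
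\end{proof}

\begin{theorem}\label{th:inequalities}
Let $E\in\overline{\cE_g}$ and $1\le k\le g$. Then
\begin{equation}\label{eq:voronoi}
\langle\xi,\iota_k\rangle_E\le\|\xi\|_E^2\qquad\text{for all }\xi\in\textstyle\bigwedge^{2k}H^1(\Sigma,\Z).
\end{equation}
Equivalently, $\|\iota_k\|_E\le\|\iota_k-2\xi\|_E$ for all such $\xi$.
\end{theorem}

\begin{proof}
We may assume that $E\in\cE_g$. Let $K$ have Betti number $2k$. The number $\iota_k(T_K)$ is the Pfaffian of the intersection form of a regular neighborhood of $K$. This form is unimodular if the neighborhood has one boundary component, and degenerate otherwise. Hence $\iota_k(T_K)\in\{0,\pm1\}$. Since $\xi(T_K)$ is an integer, $\xi(T_K)\iota_k(T_K)\le\xi(T_K)^2$. Now sum with the weights $w_K$.
\end{proof}

\begin{corollary}\label{cor:volume}
Let $g\ge2$. The positive definite forms of determinant $1$ have infinite invariant volume modulo $\Sp(2g,\Z)$, whereas those in $\overline{\cE_g}$ have finite volume.
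\end{corollary}

\begin{proof}
By Minkowski's reduction theory, the volume modulo $\GL(2g,\Z)$ is finite. The subgroup $\Sp(2g,\Z)$ has infinite index, which gives the first claim.

Suppose that $E$ and $E\circ\kappa$ lie in $\overline{\cE_g}$, where $\kappa\in\GL(2g,\Z)$ and $\kappa\equiv1\pmod3$. Then $\xi:=(\iota-\kappa\iota)/3$ is integral, and \eqref{eq:voronoi} for the two forms yields
\[3\|\xi\|_E^2=\langle\xi,\iota\rangle_E+\langle-\xi,\kappa\iota\rangle_E\le2\|\xi\|_E^2.\]
So $\xi=0$, and $\kappa$ is symplectic. Thus the quotient of $\overline{\cE_g}$ by the level $3$ subgroup of $\Sp(2g,\Z)$ injects into the quotient of all forms by the level $3$ subgroup of $\GL(2g,\Z)$, which has finite index.
\end{proof}

The same expansion gives a constraint of the kind that Buser and Sarnak \cite{BuS94} found for Jacobians.

\begin{corollary}\label{cor:sublattice}
Let $E\in\overline{\cE_g}$, $\det E=1$, and $1\le k\le g$. Then $H_1(\Sigma,\Z)$ has a sublattice of rank $2k$ on which the intersection form is unimodular and whose Gram determinant with respect to $E^{-1}$ is at most $\binom{2g}{2k}/\binom gk$. For large $g$, some symplectic forms do not lie in $\overline{\cE_g}$.
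\end{corollary}

\begin{proof}
The assertion is a closed condition, so let $E\in\cE_g$. Summing Lemma~\ref{lem:minors} over an orthonormal basis gives $\sum_Kw_K\|T_K\|^2=\binom{2g}{2k}$. The subgraphs with $\iota_k(T_K)=\pm1$ have total weight $\|\iota_k\|_E^2$. This is the $k$-th elementary symmetric function of the squared symplectic eigenvalues of $E$. Their product is $1$, so the weight is at least $\binom gk$. One of these subgraphs provides the sublattice.

For $k=1$, we obtain a nonzero lattice vector of squared length at most $2\sqrt{(2g-1)/3}$. By \cite{BuS94}, there are symplectic forms for which all such squared lengths exceed $cg$, with an absolute constant $c>0$.
\end{proof}

\subsection{Exact models of Riemann surfaces}\label{sec:jacobians}

Let $\Sigma$ be a compact Riemann surface, and let $\omega_j=\phi_j\,dz$ be a basis of its holomorphic differentials, written in a coordinate disk. For a smooth real function $s$ with compact support in this disk and $\|s\|_\infty<1/2$, let $F(s)[P]$ be the minimum of $\int(1+s)|\eta|^2$ over the closed forms $\eta$ with periods $P$.

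Let $(\eta,\eta'):=\int\eta\wedge\star\eta'$, and let $\mathsf p$ be the orthogonal projection onto exact forms. If $\eta$ is harmonic, the minimizer in its class is $\eta-(1+\mathsf ps)^{-1}\mathsf ps\eta$. Hence
\begin{equation}\label{eq:expansion}
F(s)=E_\Sigma+L(s)-Q(s)+O(\|s\|_\infty^3),
\end{equation}
where $L(s)(\eta,\eta')=(s\eta,\eta')$ and $Q(s)(\eta,\eta')=(\mathsf ps\eta,s\eta')$ for harmonic $\eta,\eta'$.

Extended complex bilinearly, a real symmetric form is determined by its \emph{Hermitian part}, the values on the pairs $(\omega_j,\bar\omega_k)$, and its \emph{holomorphic part}, the values on the pairs $(\omega_j,\omega_k)$. The holomorphic part of $L(s)$ vanishes. Since the functions $\phi_j\bar\phi_k$ are linearly independent, $L$ maps onto the space of all forms with this property. The missing directions must come from the holomorphic part $q(s)$ of $Q(s)$.

\begin{lemma}\label{lem:regularzero}
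There is a finite-dimensional subspace of $\ker L$ on which the quadratic map $q$ has a zero with surjective derivative.
\end{lemma}

\begin{proof}
We use a lemma of Agrachev \cite[Section~20.2]{AS04}: a quadratic map $q\colon\R^N\to\R^d$ has a zero with surjective derivative if $\lambda\circ q$ has negative index at least $d$ for every linear functional $\lambda\neq0$. The kernel of $L$ has finite codimension, and the unit sphere of functionals is compact. So it suffices to show that each $\lambda\circ q$ has infinite negative index.

Write $\lambda\circ q=\re\sum\lambda_{jk}q_{jk}$ with a nonzero symmetric matrix $(\lambda_{jk})$. The symmetric holomorphic function $\Phi(z,w):=\sum\lambda_{jk}\phi_j(z)\phi_k(w)$ is not identically zero. Hence $\Phi=(z-w)^m\Psi$, where $m$ is even and $a:=\Psi(z_0,z_0)\ne0$ for some $z_0$. The divergence of $s\phi_j\,dz$ is $2\partial_{\bar z}(s\phi_j)$, and the Green function is $-\frac1{2\pi}\log|z-w|$ plus a smooth function. Integration by parts gives
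\[\lambda\circ q(s)=\re\iint s(z)s(w)\Phi(z,w)\Bigl(-\frac1{\pi(\bar z-\bar w)^2}+\text{smooth}\Bigr),\]
as a principal value with respect to area. For real $f\in C_c^\infty(\C)$, put $s_r(z):=f((z-z_0)/r)$. Then
\[\lim_{r\to0}r^{-m-2}\lambda\circ q(s_r)=-\frac1\pi\re\iint f(z)f(w)\frac{a(z-w)^m}{(\bar z-\bar w)^2}.\]
Away from the origin, the Fourier transform of $z^m/\bar z^2$ is a nonzero multiple of $\zeta/\bar\zeta^{m+1}$. On Schwartz functions with $\hat f$ supported away from $0$, the limit form is therefore $\int|\hat f|^2\re(a'\zeta/\bar\zeta^{m+1})$ with $a'\neq0$. This multiplier is negative on a nonempty open set that is symmetric about $0$. So the limit form has infinite negative index on real Schwartz functions and, by density, on $C_c^\infty(\C)$. Taking $r$ small on each finite-dimensional negative subspace proves the claim.
\end{proof}

\begin{theorem}\label{th:jacobians}
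For every compact Riemann surface $\Sigma$, the form $E_\Sigma$ is an interior point of $\cE_g$. In particular, there is a finite rhombic surface with
\[\tilde\Pi=\begin{pmatrix}i\im\Pi_\Sigma&\re\Pi_\Sigma\\\re\Pi_\Sigma&i\im\Pi_\Sigma\end{pmatrix}\qquad\text{and}\qquad\Pi=\Pi_\Sigma,\]
and the same holds for every matrix of $\HH_g$ close to $\Pi_\Sigma$.
\end{theorem}

\begin{proof}
By the theorem of Burago and Zalgaller \cite{BZ60}, the polyhedral metric $|\omega_1|^2$ has a triangulation into acute triangles. Its $n$-th midpoint subdivision is acute as well. Let $F_n(s)$ be the minimum that defines $F(s)$, restricted to differentials of piecewise linear multi-valued functions on this subdivision.

The form $F_n(s)$ belongs to $\cE_g$. Indeed, the weight of an edge is the sum, over the two adjacent triangles, of half the cotangent of the opposite angle times the mean of $1+s$. Piecewise linear functions on these subdivisions are dense in the Sobolev space $W^{1,2}(\Sigma)$, so $F_n(s)$ decreases to $F(s)$. By Dini's theorem, the convergence is uniform on compact sets of $s$.

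Let $s$ range over the subspace of Lemma~\ref{lem:regularzero}, and $s'$ over a finite-dimensional complement of $\ker L$. By that lemma and the description of the image of $L$, the map $(s,s')\mapsto L(s')-Q(s)$ has a zero at which it is a submersion. By \eqref{eq:expansion}, it is the locally uniform limit of
\[\varepsilon^{-2}\bigl(F_{n(\varepsilon)}(\varepsilon s+\varepsilon^2s')-E_\Sigma\bigr)\qquad\text{as }\varepsilon\to0,\]
if $n(\varepsilon)$ grows fast enough. Lemma~\ref{lem:brouwer} shows that $\cE_g$ contains a neighborhood of $E_\Sigma$.
\end{proof}

As a by-product, Corollary~\ref{cor:sublattice} applies to the period lattice of every classical Riemann surface.

\section{The orthodiagonal locus in genus two}\label{sec:genus2}

In genus one, every positive definite form lies in $\cE_1$. In a reduced basis it equals $c_1A^2+c_2B^2+c_3(A\pm B)^2$ with $c_1,c_2>0$ and $c_3\ge0$, which is the energy of a network with one vertex. We now let $g=2$.

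Section~\ref{sec:delaunay} collects the properties of Delaunay networks that we need. Fine ones approximate the classical energy. In Section~\ref{sec:extremal}, we show that the coarsest ones attain equality in \eqref{eq:voronoi}. In Section~\ref{sec:characterization}, a degree argument shows that all forms in between are realized.

\subsection{Geometric preliminaries}\label{sec:delaunay}

Let $\omega\ne0$ be a holomorphic differential on a Riemann surface $\Sigma$ of genus two, and let $V$ be a finite set containing its zeros. The flat metric $|\omega|^2$ has a unique Delaunay tessellation with vertex set $V$ \cite{BSp07}. Weighting each edge by the length of the dual Voronoi edge divided by its own length gives a positive network. We denote its energy form by $E_V\in\cE_2$.

The number $E_V[P]$ is the least Dirichlet energy of a piecewise linear function with periods $P$ on any Delaunay triangulation. By Rippa's theorem \cite{Ri90,BSp07}, no other geodesic triangulation with vertex set $V$ gives a smaller energy. The proof of that theorem proceeds by edge flips, so it applies to multi-valued functions.

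\begin{lemma}\label{lem:delaunay}
The forms $E_V$ have the following properties.
\begin{enumerate}
\item If $V\subset V'$, then $E_\Sigma\le E_{V'}\le E_V$. The classes of $\re\omega$ and $\im\omega$ lie in the kernel of $E_V-E_\Sigma$.
\item Let $(\Sigma_n,\omega_n)\to(\Sigma,\omega)$ smoothly on a fixed surface, and let $V_n\to V$ in the Hausdorff sense, with bounded cardinality. Then $E_{V_n}\to E_V$.
\item If $V_1\subset V_2\subset\cdots$ have dense union in $\Sigma$, then $E_{V_n}\to E_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The first inequality is Dirichlet's principle. For the second, insert the points of $V'$ into a Delaunay triangulation for $V$, and apply Rippa's theorem. The primitives of $\re\omega$ and $\im\omega$ are both harmonic and piecewise linear, so the semidefinite form $E_V-E_\Sigma$ vanishes on their classes.

2. It suffices to prove convergence along a subsequence of any given subsequence. The flat distances converge uniformly. We work in the universal cover, which is nonpositively curved, so that empty circumdisks are embedded Euclidean disks. The number of Delaunay triangles on $\Sigma_n$ is bounded, and so are their circumradii. We may thus assume that the points of $V_n$ converge, as do the vertices and circumcenters of lifts of all triangles.

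Each limit disk has no point of $V$ in its interior. A triangle whose vertices have distinct limits therefore converges to a nondegenerate triangle inscribed in a Delaunay polygon of $V$. The areas of the other triangles tend to zero. So the nondegenerate limits have disjoint interiors and full area, and they form a Delaunay triangulation $\mathcal T$ for $V$.

Let $u$ be the minimizer on $\mathcal T$ with periods $P$. Assign to each vertex of $\Sigma_n$ the value of $u$ at its limit, and interpolate linearly. On triangles with nondegenerate limit, the energy converges. If three vertices merge, it is zero. If exactly two merge, let $\varepsilon_n\to0$ be the short side, $l_n,l_n'$ the other sides, and $R_n$ the circumradius. The height over the short side is $l_nl_n'/(2R_n)$, which is bounded below. The function is constant on the short side, so its energy on this triangle is $O(\varepsilon_n)$. Hence $\limsup E_{V_n}[P]\le E_V[P]$.

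Conversely, the differentials of the minimizers on $\Sigma_n$ are now bounded in $L^2$. A weak limit is the differential of a $W^{1,2}_{\mathrm{loc}}$ function with periods $P$ that is affine on each triangle of $\mathcal T$. Such a function is continuous. Lower semicontinuity of the energy gives $E_V[P]\le\liminf E_{V_n}[P]$.

3. By repeated midpoint subdivision and Rippa's theorem, there is a set $V'$ with $E_{V'}$ as close to $E_\Sigma$ as we wish. By part 2, we may move $V'$ into some $V_n$. Now apply part 1.
\end{proof}

\subsection{Extremal forms}\label{sec:extremal}

Two cases of \eqref{eq:voronoi} will be decisive. For $\xi=\alpha_1\wedge\beta_1$, the inequality reads
\begin{equation}\label{eq:S}
\det\begin{pmatrix}E(\alpha_1,\alpha_2)&E(\alpha_1,\beta_2)\\E(\beta_1,\alpha_2)&E(\beta_1,\beta_2)\end{pmatrix}\le0.
\end{equation}
By \eqref{eq:XYZ}, the classes $\alpha_k+\sum_jX_{jk}\beta_j$ are $E$-orthogonal to $\beta_1$ and $\beta_2$. This implies $\langle\beta_1\wedge\beta_2,\iota\rangle_E=(X_{21}-X_{12})\|\beta_1\wedge\beta_2\|_E^2$. For $\xi=\pm\beta_1\wedge\beta_2$, the inequality thus reads
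\begin{equation}\label{eq:L}
|X_{12}-X_{21}|\le1.
\end{equation}

\begin{definition}
A positive definite form is \emph{extremal} if equality holds in \eqref{eq:S} or \eqref{eq:L} for some canonical basis. It is \emph{decomposable} if the matrix in \eqref{eq:S} vanishes for some canonical basis.
\end{definition}

Equality in \eqref{eq:voronoi} forces $\|\xi\|_E\le\|\iota\|_E$, so the extremal forms make up a closed set. Decomposable forms are extremal. They also lie in $\cE_2$: take the connected sum of two one-vertex networks on tori at their vertices.

The next proof uses the hyperelliptic involution in the way that is customary for flat surfaces of genus two; compare \cite{Mc07}.

\begin{lemma}\label{lem:coarsest}
If $V$ is the set of zeros of $\omega$, then $E_V$ is extremal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:delaunay}(2), we may assume that $\omega$ has two simple zeros $p$ and $q$. The hyperelliptic involution $J$ exchanges them, satisfies $J^*\omega=-\omega$, and acts as $-1$ on homology. It preserves the Delaunay tessellation. An invariant polygon is centrally symmetric, and we cut it along a diagonal through its center. After that, $J$ exchanges the polygons in pairs, and we triangulate them equivariantly. The added edges have weight zero.

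We obtain an invariant Delaunay triangulation with $12$ edges and $8$ triangles. The six fixed points of $J$ are the midpoints of six invariant edges, each joining $p$ to $q$.

\emph{Case 1: Some further edge $e$ joins $p$ to $q$.} The simple cycle $e+Je$ is invariant, hence null-homologous. By the Gauss--Bonnet theorem, it does not bound a disk. So it divides $\Sigma$ into two one-holed tori. Choose $a_j,b_j$ in the $j$-th torus. A closed cochain is determined by its periods $P_1,P_2$ on the two tori and its value $z$ on $e$. Its energy has the form $q_1(P_1,z)+q_2(P_2,z)$. After minimization over $z$, the block that couples $P_1$ to $P_2$ has rank at most one. Thus equality holds in \eqref{eq:S}.

\emph{Case 2: The other six edges are loops.} Each triangle has either zero or two sides from $p$ to $q$. Hence six triangles have two invariant sides. Such a triangle $\Delta$ shares both of them with $J\Delta$, and the two triangles form a cylinder bounded by one loop at $p$ and one at $q$. No two of these three cylinders share a loop, since by symmetry they would share both loops and close up to a torus. So the three loops at $p$ bound one remaining triangle, and the three loops at $q$ bound the other.

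Let $y_j$ and $y_j'$ be the two edges from $p$ to $q$ in the $j$-th cylinder. We orient the core curves $c_j$ and name the edges so that
\[c_1+c_2+c_3=0,\qquad c_j\cdot y_j=1,\qquad y_j'-y_j=c_j.\]
The involution preserves the orientation of $\Sigma$ and reverses each $y_j$. Hence $y_1,y_2,y_3$ have the same cyclic order at $p$ and at $q$, and a regular neighborhood of their union is a one-holed torus. So $\epsilon:=(y_1-y_3)\cdot(y_2-y_3)=\pm1$, and we obtain the canonical basis
\[a_1=c_1,\qquad a_2=c_2,\qquad b_1=y_1-y_3,\qquad b_2=y_2-y_3+\epsilon c_1.\]

A closed cochain $\eta$ is given by $A_1,A_2$ and the three free values $\eta(y_j)$. Put $A_3:=-A_1-A_2$. Up to a function of $A$, its energy is
\[\sum_{j=1}^3\Bigl(\rho_j\,\eta(y_j)^2+\rho'_j\,(\eta(y_j)+A_j)^2\Bigr).\]
Here $\rho_j+\rho'_j>0$, because $E_V$ is definite. For fixed $A$, the minimum is attained at $\eta(y_j)=-\theta_jA_j$ with $\theta_j=\rho'_j/(\rho_j+\rho_j')$. By \eqref{eq:XYZ}, this minimizer has $B=XA$. We read off $X_{12}=-\theta_3$ and $X_{21}=-\theta_3+\epsilon$. Thus equality holds in \eqref{eq:L}.
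\end{proof}

Now let $E$ be any positive definite form. By Williamson's normal form, after scaling $E$ there are a real symplectic basis $e_1,\dots,e_4$ of $H^1(\Sigma,\R)$ and a number $\sigma\ge1$ such that
\begin{equation}\label{eq:williamson}
\iota=e_1\wedge e_2+e_3\wedge e_4\quad\text{and}\quad E=E^{(\sigma)},\qquad\text{where }E^{(t)}:=\operatorname{diag}(1,1,t,t).
\end{equation}
We put $U_1:=\operatorname{span}(e_1,e_2)$ and $U_2:=\operatorname{span}(e_3,e_4)$.

\begin{lemma}\label{lem:ray}
Suppose that $E$ is not decomposable and satisfies \eqref{eq:S} and \eqref{eq:L} in every canonical basis. Then $E^{(t)}$ is not extremal for $1\le t<\sigma$.
\end{lemma}

\begin{proof}
Let $\xi$ be $\alpha_1\wedge\beta_1$ or $\pm\beta_1\wedge\beta_2$ for some canonical basis, and write
\[\iota-2\xi=x\,e_1\wedge e_2+y\,e_3\wedge e_4+\sum_{j,k=1}^2M_{jk}\,e_j\wedge e_{k+2}.\]
With $|M|$ denoting the Frobenius norm,
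\[f(t):=\|\iota-2\xi\|_{E^{(t)}}^2-\|\iota\|_{E^{(t)}}^2=x^2-1+|M|^2t+(y^2-1)t^2.\]
By assumption, $f(\sigma)\ge0$. The Pfaffian $xy-\det M$ of $\iota-2\xi$ is an odd integer. Hence $|M|^2\ge2|\det M|\ge2-2|xy|$, and therefore $f(1)\ge(|x|-|y|)^2\ge0$.

Suppose that $f$ vanishes somewhere on $[1,\sigma)$. On $t>0$, it is strictly increasing if $y^2>1$ and concave otherwise. In both cases it follows that $f(1)=0$. Then $|x|=|y|$ and $f(t)=-\frac12|M|^2(t-1)^2$. So $M=0$ and $x,y\in\{\pm1\}$. Since $\xi\notin\{0,\iota\}$, it equals $e_1\wedge e_2$ or $e_3\wedge e_4$. These planes are symplectic, so $\xi=\alpha_1\wedge\beta_1$. But then $U_1$ and $U_2$ are the planes spanned by $\alpha_1,\beta_1$ and by $\alpha_2,\beta_2$, and $E$ is decomposable.
\end{proof}

\subsection{The characterization theorem}\label{sec:characterization}

We recall the classical situation in genus two \cite{We57}. A symplectic form is either decomposable or equal to $E_\Sigma$ for a Riemann surface with a canonical basis. In the second case, this marked surface is unique up to isomorphism, and the period map is locally biholomorphic.

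\begin{theorem}\label{th:genus2}
Let $g=2$, and let $E$ be a positive definite real form with coordinates $(X,Y,Z)$. The following statements are equivalent.
\begin{enumerate}
\item $E\in\cE_2$. That is, $\bigl(\begin{smallmatrix}iY&X\\X^T&iZ\end{smallmatrix}\bigr)$ is the complete discrete period matrix of an orthodiagonal discrete Riemann surface.
\item The intersection form is an $E$-shortest vector of $\iota+2\bigwedge^2H^1(\Sigma,\Z)$.
\item The inequalities \eqref{eq:S} and \eqref{eq:L} hold in every canonical homology basis.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already shown that 1 implies 2 and that 2 implies 3. Assume 3. All statements are invariant under scaling, so we normalize $E$ as in \eqref{eq:williamson}. We may assume that $E$ is not decomposable. If $\sigma=1$, then $E=E_\Sigma$ for some Riemann surface, and Theorem~\ref{th:jacobians} applies. So let $\sigma>1$.

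\emph{Step 1: An isoperiodic family.} Let $\mathcal H$ be the hyperbolic plane of positive definite forms on $U_2$ that have determinant $1$ in the basis $e_3,e_4$. Let $\tau_*\in\mathcal H$ be the identity matrix. For a form $\mu$ on $U_2$, put $E\{\mu\}:=E|_{U_1}\oplus\mu$, so that $E^{(t)}=E\{t\tau_*\}$.

The forms $E\{\tau\}$ with $\tau\in\mathcal H$ are exactly the symplectic forms for which the class $e_1+ie_2$ is holomorphic. This condition is affine linear in the period matrix, so $\mathcal H$ becomes a complex curve in $\HH_2$; see \cite{Mc14}. We call $\tau$ \emph{nodal} if $E\{\tau\}$ is decomposable. Otherwise, $E\{\tau\}$ belongs to a Riemann surface $\Sigma_\tau$. Let $\omega_\tau$ be its holomorphic differential with class $e_1+ie_2$, and let $\omega'_\tau$ be the one whose real part has class $e_3$. The quotient $x_\tau:=\omega_\tau/\omega_\tau'$ has degree two, and $x_\tau^{-1}(0)$ is the zero set of $\omega_\tau$.

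Fix a finite set $W\subset\C$ containing $0$. For $s\in[0,1]$, put $V(\tau,s):=x_\tau^{-1}(sW)$. By Lemma~\ref{lem:delaunay}(1), the Delaunay network of $(\Sigma_\tau,\omega_\tau)$ with these vertices has an energy form
\begin{equation}\label{eq:H}
E_{V(\tau,s)}=E\{H_s(\tau)\},\qquad\text{where }\tau\le H_s(\tau)\le H_0(\tau).
\end{equation}
For nodal $\tau$, we put $H_s(\tau):=\tau$. By Lemma~\ref{lem:coarsest}, the form $E\{H_0(\tau)\}$ is extremal for every $\tau\in\mathcal H$.

\emph{Step 2: $H$ is continuous on $\mathcal H\times[0,1]$.} Away from nodal points, this is Lemma~\ref{lem:delaunay}(2). Let $\tau_0$ be nodal. Then $E\{\tau_0\}$ belongs to a pair of elliptic curves, and $e_1+ie_2$ gives a holomorphic differential on each of them. Neither differential is zero, since otherwise $U_1$ would be the cohomology of one of the curves and $E$ would be decomposable. So we have two flat tori.

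For small $z\in\C\setminus\{0\}$, slit both tori along the segment $[0,z]$ and glue them crosswise \cite{Mc07}. The absolute periods do not change, so the result is $(\Sigma_{\tau(z)},\omega_{\tau(z)})$ for some $\tau(z)\neq\tau_0$. The zeros are the ends of the slit. Since relative periods are holomorphic coordinates, $\tau(z)$ is holomorphic in $z$.

On each torus, take a Delaunay triangulation with vertices $0$ and $z$. It contains the slit as an edge. Its six edges have length at least $|z|$, and the dual edges have bounded length. So the hat function of the vertex $z$ has energy $O(1/|z|)$. Take the linear function with given periods, and subtract a multiple of size $O(|z|)$ of the hat function to make it constant on the slit. By orthogonality, the energy grows by $O(|z|)$. The functions on the two tori can now be glued. By Rippa's theorem,
\[\tau(z)\le H_0(\tau(z))\le\tau_0+O(|z|).\]
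Both $\tau(z)$ and $\tau_0$ have determinant $1$, so $\tau(z)$ and $H_0(\tau(z))$ tend to $\tau_0$ as $z\to0$. Thus $\tau(z)$ extends to a nonconstant holomorphic map with $\tau(0)=\tau_0$, and this map is open. Hence $H_0(\tau)\to\tau_0$ as $\tau\to\tau_0$. By \eqref{eq:H}, the same holds for $H_s(\tau)$, uniformly in $s$.

\emph{Step 3: The degree argument.} The set $D:=\{\tau\in\mathcal H:\tau\le\sigma\tau_*\}$ is a closed hyperbolic disk around $\tau_*$. Let $W$ run through an increasing sequence of finite sets with dense union. By Lemma~\ref{lem:delaunay} and Dini's theorem, $H_1(\tau)$ decreases to $\tau$ uniformly on $D$. For $1\le s\le2$, put
\[H_s(\tau):=(2-s)H_1(\tau)+(s-1)\tau.\]
We fix $W$ so large that $\det H_s(\tau)<\sigma^2$ on $D\times[1,2]$. Note that $H_s(\tau)\ge\tau$ for all $s\in[0,2]$.

If $H_s(\tau)=\sigma\tau_*$ for some $(\tau,s)\in D\times[0,2]$, then comparing determinants shows that $s<1$ and that $\tau$ is not nodal. So $E=E_{V(\tau,s)}\in\cE_2$, as desired. Suppose that this does not happen, and consider the compact set
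\[\mathcal K:=\{(\tau,s)\in D\times[0,2]:H_s(\tau)=t\tau_*\text{ for some }t\in[1,\sigma]\}.\]
On $\mathcal K$ we have $t<\sigma$ and $\tau\le t\tau_*$. Hence $\mathcal K$ lies in the relatively open set
\[\mathcal O:=\{(\tau,s)\in\operatorname{int}D\times[0,2]:\det H_s(\tau)<\sigma^2\}.\]
Moreover, $\mathcal K$ is the full preimage of $\tau_*$ under the map $H/\sqrt{\det H}\colon\mathcal O\to\mathcal H$. Since it is compact, the Brouwer degree of this map at $\tau_*$ is the same on all slices $s=\mathrm{const}$ of $\mathcal O$. For $s=2$, the map is the inclusion of $\operatorname{int}D$, so the degree is $1$.

It follows that $\mathcal K$ meets the slice $s=0$. That is, $H_0(\tau)=t\tau_*$ for some $\tau$ and some $1\le t<\sigma$. By Step 1, $E^{(t)}$ is then extremal, which contradicts Lemma~\ref{lem:ray}.
\end{proof}

\begin{remark}
The proof shows that every indecomposable form in $\cE_2$ with $\sigma>1$ is, up to a factor, the energy form of a Delaunay triangulation of a translation surface. So the discretizations of \cite{BSk16} already account for all of $\cE_2$ outside a subset of positive codimension.
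\end{remark}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{th:complete} and~\ref{th:squares} settle the Schottky questions of \cite{G23}. Discrete period matrices obey no constraint beyond the Riemann bilinear relations, and the polyhedral and general loci coincide. Even quadrilaterals of almost perfect shape do not force $\Pi$ to be close to a Jacobian. In computations such as those of \cite{CFM23}, closeness has to come from further information, such as the mesh size relative to a fixed metric.

Positive weights do constrain the complete period matrix. Theorem~\ref{th:genus2} gives the full answer in genus two, where the inequalities \eqref{eq:S} and \eqref{eq:L} play the role that circular minors play in the disk \cite{CIM98}.

Two problems remain open. The first is to describe $\cE_g$ exactly for $g\ge3$. The inequalities \eqref{eq:voronoi} with $k=1$ cannot suffice in large genus. They hold for every symplectic form, because $\iota-2\xi$ has odd Pfaffian and hence squared norm at least $g=\|\iota\|^2$, whereas Corollary~\ref{cor:sublattice} excludes some of these forms. The second is to decide whether rhombic surfaces actually miss any matrix $\Pi\in\HH_g$. Theorem~\ref{th:squares} shows only that the exceptions lie in a closed set of measure zero.

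\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AS04} A.~A. Agrachev and Yu.~L. Sachkov. \emph{Control Theory from the Geometric Viewpoint}. Springer, 2004.

\bibitem{BB21} A.~I. Bobenko and U.~B\"ucking. Convergence of discrete period matrices and discrete holomorphic integrals for ramified coverings of the Riemann sphere. \emph{Math. Phys. Anal. Geom.} 24, 2021.

\bibitem{BG17} A.~I. Bobenko and F.~G\"unther. Discrete Riemann surfaces based on quadrilateral cellular decompositions. \emph{Adv. Math.} 311, 2017.

\bibitem{BSk16} A.~I. Bobenko and M.~Skopenkov. Discrete Riemann surfaces: linear discretization and its convergence. \emph{J. Reine Angew. Math.} 720, 2016.

\bibitem{BSp07} A.~I. Bobenko and B.~A. Springborn. A discrete Laplace--Beltrami operator for simplicial surfaces. \emph{Discrete Comput. Geom.} 38, 2007.

\bibitem{BZ60} Yu.~D. Burago and V.~A. Zalgaller. Polyhedral embedding of a net. \emph{Vestnik Leningrad. Univ.} 15, 1960.

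\bibitem{BuS94} P.~Buser and P.~Sarnak. On the period matrix of a Riemann surface of large genus. \emph{Invent. Math.} 117, 1994.

\bibitem{CFM23} T.~\"O. \c{C}elik, S.~Fairchild, and Y.~Mandelshtam. Crossing the transcendental divide: from translation surfaces to algebraic curves. \emph{Exp. Math.}, 2023.

\bibitem{CdV94} Y.~Colin de Verdi\`ere. R\'eseaux \'electriques planaires I. \emph{Comment. Math. Helv.} 69, 1994.

\bibitem{CIM98} E.~B. Curtis, D.~Ingerman, and J.~A. Morrow. Circular planar graphs and resistor networks. \emph{Linear Algebra Appl.} 283, 1998.

\bibitem{Da85} S.~G. Dani. Divergent trajectories of flows on homogeneous spaces and Diophantine approximation. \emph{J. Reine Angew. Math.} 359, 1985.

\bibitem{Du68} R.~J. Duffin. Potential theory on a rhombic lattice. \emph{J. Combin. Theory} 5, 1968.

\bibitem{G23} F.~G\"unther. The convergence of discrete period matrices. arXiv:2307.15468, 2023.

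\bibitem{Ke12} R.~Kenyon. The Laplacian on planar graphs and graphs on surfaces. In \emph{Current Developments in Mathematics 2011}. International Press, 2012.

\bibitem{LLY25} W.~Y. Lam, O.-H.~S. Lo, and C.~H. Yuen. Period matrices and homological quasi-trees on discrete Riemann surfaces. arXiv:2506.02317, 2025.

\bibitem{Mc07} C.~T. McMullen. Dynamics of $\mathrm{SL}_2(\R)$ over moduli space in genus two. \emph{Ann. of Math.} 165, 2007.

\bibitem{Mc14} C.~T. McMullen. Moduli spaces of isoperiodic forms on Riemann surfaces. \emph{Duke Math. J.} 163, 2014.

\bibitem{Me01} C.~Mercat. Discrete Riemann surfaces and the Ising model. \emph{Comm. Math. Phys.} 218, 2001.

\bibitem{Me07} C.~Mercat. Discrete Riemann surfaces. In \emph{Handbook of Teichm\"uller Theory}, Vol.~I. EMS, 2007.

\bibitem{MS08} G.~W. Milton and P.~Seppecher. Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency. \emph{Proc. R. Soc. A} 464, 2008.

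\bibitem{Mo66} C.~C. Moore. Ergodicity of flows on homogeneous spaces. \emph{Amer. J. Math.} 88, 1966.

\bibitem{PS11} M.~Prasolov and M.~Skopenkov. Tiling by rectangles and alternating current. \emph{J. Combin. Theory Ser. A} 118, 2011.

\bibitem{PSS26} P.~Pylyavskyy, S.~Shirokovskikh, and M.~Skopenkov. Matrix-tree theorem for cohomological electrical networks. arXiv:2609.14385, 2026.

\bibitem{Ri90} S.~Rippa. Minimal roughness property of the Delaunay triangulation. \emph{Comput. Aided Geom. Design} 7, 1990.

\bibitem{Ro19} G.~Rote. Characterization of the response maps of alternating-current networks. arXiv:1904.02031, 2019.

\bibitem{We57} A.~Weil. Zum Beweis des Torellischen Satzes. \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa}, 1957.

\end{thebibliography}
\end{small}

\end{document}
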